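# A short proof of the Hilbert depth asymptotics for Koszul syzygies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruns, Krattenthaler and Uliczka determined the Hilbert depth of the $k$-th Koszul syzygy module in $n$ variables: exactly for $k=1$ and $k\ge\lfloor n/2\rfloor$, and asymptotically for fixed $k$ and for $k\sim\beta n$. We give a short, self-contained proof of all four statements. The hardest, the three-term expansion for fixed $k$, follows from a bound on a weighted mean, a first-order expansion of the logarithm, and concavity. The argument also improves the error term and settles two points left open in the original paper.

## 1. Results

Let $R=K[X_1,\dots,X_n]$ and $\mathfrak m=(X_1,\dots,X_n)$. For $1\le k\le n$, let $M(n,k)$ be the $k$-th syzygy module of $K=R/\mathfrak m$.

The *Hilbert depth* $\operatorname{Hdepth}_1M$ of a graded module $M$ is the largest $d$ such that its Hilbert series is a finite sum of terms $T^a/(1-T)^e$ with $d\le e\le n$. The multigraded version $\operatorname{Hdepth}_nM$ uses terms $T^{\mathbf a}/\prod_{i\in Z}(1-T_i)$ with $|Z|\ge d$. The *Stanley depth* $\operatorname{Stdepth}_nM$ requires in addition that these terms come from a decomposition of $M$ into spaces $vK[X_i:i\in Z]$. Hence
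$$\operatorname{Stdepth}_n\le\operatorname{Hdepth}_n\le\operatorname{Hdepth}_1 .$$
Write $h=\operatorname{Hdepth}_1M(n,k)$.

**Theorem A.** *For fixed $k\ge1$ and $n\to\infty$,*
$$h=\frac n2+\frac12\sqrt{(k-1)n\log n}+\frac14\sqrt{\frac{(k-1)n}{\log n}}\,\log\log n+O\!\left(\sqrt{\frac n{\log n}}\right).$$

**Theorem B.** *Let $0<\beta\le\frac12$ and $k=\beta n+o(n)$. Then $h=(1-\gamma_0)n+o(n)$, where $\gamma_0$ is the smallest nonnegative solution $\gamma$ of*
$$\frac{(\alpha+\gamma)^{\alpha+\gamma}(\alpha+\beta)^{\alpha+\beta}(1-\alpha-\beta-\gamma)^{1-\alpha-\beta-\gamma}}{\alpha^\alpha\beta^\beta\gamma^\gamma(1-\beta)^{1-\beta}(1-\gamma)^{1-\gamma}}=1\tag{1}$$
*with*
$$\alpha=\alpha(\gamma)=\tfrac14\Big(1-2\beta-2\gamma+\sqrt{(1-2\beta-2\gamma)^2-8\beta\gamma}\Big).$$

Here $0^0=1$, and (1) is considered where $\alpha(\gamma)$ is real and nonnegative.

**Theorem C.**

1. $\operatorname{Hdepth}_1\mathfrak m=\operatorname{Hdepth}_n\mathfrak m=\operatorname{Stdepth}_n\mathfrak m=\lceil n/2\rceil$.
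2. *If $\lfloor n/2\rfloor\le k<n$, then $h=\operatorname{Hdepth}_nM(n,k)=n-1$.*

### Previous work

These are Theorems 4.1, 4.5, 3.1 and 3.5 of Bruns, Krattenthaler and Uliczka [BKU]. There, Theorem A has the weaker error term $o(\sqrt{n/\log n}\,\log\log n)$, and Theorem C(1) rests on the Stanley depth theorem of Biró, Howard, Keller, Trotter and Young [BHKTY]. Katthän and Sieg [KS] later extended C(2) to Stanley depth, a result not treated here.

I know of no proof of Theorems A and B other than the one in [BKU]. For Theorem A, that proof starts from Uliczka's positivity criterion [U] and transforms a binomial sum by two Chu–Vandermonde summations. It then interpolates one summand by gamma functions, locates a minimum by solving a digamma equation asymptotically, and evaluates the minimum by Stirling's formula.

### What is new

- **The proof of Theorem A** is the main contribution. We read the binomial sum as a weighted mean, so it need not be transformed. Concavity reduces the lower bound to two endpoint values, so the minimum need not be located. No gamma function, digamma function or Stirling formula is used.
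- **For Theorem B** we use the same exponential rate as [BKU]. The new observation is that this rate increases with $\gamma$, which gives the threshold at once.
- **For Theorem C(1)** a short induction replaces the appeal to [BHKTY]. The proof of C(2) in [BKU] was already short, and we reproduce it for completeness.
- **Section 6**, which the proofs do not need, finds the next term in Theorem A. It also proves an inequality expected in [BKU, Remark 4.2] and the uniqueness observed numerically in [BKU, Remarks 4.6(1)].

No result of these papers is assumed. The only algebraic input is the exactness of the Koszul complex.

## 2. A numerical criterion

Put $p=k-1$. Let $k\le d<n$ and $s=n-d$. For $r\ge1$, let $\mu_r$ be the weighted mean of the numbers $\binom ip$, $d\le i<n$, with weights $\binom{i-d+r-1}{r-1}$. These weights sum to $\binom{s+r-1}r$, and the last one is the largest. Therefore
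$$\max\left\{\binom dp,\ \frac1n\binom{n-1}p\right\}\le\mu_r\le\binom{n-1}p.\tag{2}$$
Call $r$ *admissible* if it is even and $2\le r\le d-p$.

**Lemma.** *We have $h\ge d$ if and only if*
$$\rho_r:=\mu_r\binom{s+r-1}{r}\Big/\binom d{p+r}\ \ge\ 1\qquad\text{for all admissible }r.$$

This combines a case of Uliczka's criterion with the first formula of [BKU, Proposition 3.7]. Here is a direct proof.

*Proof.* Put $u=1/(1-T)$ and $Q_i=\sum_{j\ge k}(-1)^{j-k}\binom ijT^j$. By the Koszul resolution, $M(n,k)$ has Hilbert series $H=Q_nu^n$. Pascal's rule gives $Q_{i+1}=(1-T)Q_i+\binom ipT^k$, so
$$G:=(1-T)^dH=Q_d+T^k\sum_{i=d}^{n-1}\binom ip u^{\,i-d+1}.\tag{3}$$
For $r\ge1$, the coefficient of $T^{p+r}$ in $G$ is thus
$$\mu_r\binom{s+r-1}r-(-1)^r\binom d{p+r}.$$
So the stated condition says exactly that $G$ has nonnegative coefficients. This clearly holds if $h\ge d$.

Conversely, repeated use of $u^e=1+T(u+\dots+u^e)$ in (3) gives
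$$G=P(T)+T^{d+1}(a_1u+\dots+a_su^s),$$
with integers $a_e\ge0$ and a polynomial $P$ of degree at most $d$. The coefficients of $P$ are coefficients of $G$. If they are nonnegative, multiplying by $u^d$ shows that $h\ge d$. ∎

## 3. Proof of Theorem A

Fix $k$. Put $N=(n-p)/2$ and $x=d-(n+p)/2$, so that $s=N-x$ and $d-p=N+x$. Since $\binom d{p+r}\binom{p+r}p=\binom dp\binom{d-p}r$, we have
$$\rho_r=\lambda_r\binom{p+r}p\,\Pi_r,\qquad\text{where}\quad \lambda_r=\mu_r\Big/\binom dp,\quad \Pi_r=\prod_{i=0}^{r-1}\frac{N-(x-i)}{N+(x-i)}.\tag{4}$$

If $k=1$, then $\rho_r=\Pi_r$. The factors increase with $i$, so the criterion reduces to $\Pi_2\ge1$. This says $s(s+1)\ge d(d-1)$, that is, $d\le(n+1)/2$, which proves the theorem for $k=1$.

Now let $p\ge1$, let $n$ be large, and take any $d$ with $x\sim\frac12\sqrt{pn\log n}$. By (2),
$$1\le\lambda_r\le\prod_{i=0}^{p-1}\frac{n-1-i}{d-i}\le2^p.$$
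For $|y|\le x$ we have $\log\frac{N-y}{N+y}=-4y/n+O(x^3/n^3)$. Summing over $y=x-i$ gives
$$\log\Pi_r=-\frac{2r(2x-r)}n+O\Big(\frac xn\Big)\qquad\text{uniformly for }r\le x+2.\tag{5}$$
We show that the criterion is governed by the single quantity
$$z=\frac{x^p}{p!}\,e^{-2x^2/n}.$$

**An upper bound for one $r$.** For the even integer $r\in[x,x+2)$, formulas (4) and (5) give
$$\rho_r\le2^pz\,\big(1+O(x/n)\big).\tag{6}$$

**A lower bound for all $r$.** Let $r$ be admissible and put $t=\min(r,x/2)$. Since $r(2x-r)\le2xt$, formula (5) gives
$$\log\Pi_r\ge-4xt/n-o(1)\tag{7}$$
for $r\le x+2$. This persists for larger $r$, because the factors of $\Pi_r$ with $i\ge x$ are at least $1$. Hence, uniformly in $r$,
$$\log\rho_r\ge g(t)-o(1),\qquad\text{where}\quad g(t)=\sum_{i=1}^p\log\Big(1+\frac ti\Big)-\frac{4xt}n.$$
The function $g$ is concave, so its minimum on $[2,x/2]$ is at an endpoint. We have $e^{g(2)}\to\binom{p+2}2\ge3$ and $e^{g(x/2)}\sim2^{-p}z$. Thus
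$$\rho_r\ge(1-o(1))\min\{3,\ 2^{-p}z\}\qquad\text{for all admissible }r.\tag{8}$$

**Conclusion.** For a constant $c>0$, take $d=\lceil D_c\rceil$, where
$$D_c=\frac n2+\frac12\sqrt{pn\log(cn\log n)}.$$
Then $x^2\sim\frac p4n\log n$ and $e^{2x^2/n}\sim(cn\log n)^{p/2}$, so
$$z\to\frac1{p!}\Big(\frac p{4c}\Big)^{p/2}.\tag{9}$$
If $c$ is large enough, (6) and the Lemma give $h<D_c$ for all large $n$. If $c$ is small enough, (8) and the Lemma give $h\ge D_c$ for all large $n$. Finally, for every fixed $c$, expanding the square root gives
$$D_c=\frac n2+\frac12\sqrt{pn\log n}+\frac14\sqrt{\frac{pn}{\log n}}\,\big(\log\log n+\log c+o(1)\big).\tag{10}$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

Let $F(\alpha,\beta,\gamma)$ be the logarithm of the left side of (1), with $\alpha$ an independent variable. It is continuous on the simplex $\alpha,\beta,\gamma\ge0$, $\alpha+\beta+\gamma\le1$. By (2) and the estimate $\log j!=j\log j-j+O(\log n)$ for $0\le j\le n$, we have uniformly
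$$\log\rho_r=\log\frac{\binom np\binom{s+r}r}{\binom{n-s}{p+r}}+O(\log n)=nF\Big(\frac rn,\frac pn,\frac sn\Big)+O(\log n).\tag{11}$$

Now fix $\beta$ and drop it from the notation. The function
$$m(\gamma)=\min_{0\le\alpha\le1-\beta-\gamma}F(\alpha,\gamma)$$
is continuous on $[0,1-\beta]$. For $0<\gamma<1-\beta$ and $s=\lfloor\gamma n\rfloor$, formula (11) and uniform continuity give
$$\frac1n\min_{r\text{ admissible}}\log\rho_r\to m(\gamma).\tag{12}$$

**The threshold.** For $0<\gamma<1-\alpha-\beta$,
$$\frac{\partial F}{\partial\gamma}=\log\left(\frac{\alpha+\gamma}{\gamma}\cdot\frac{1-\gamma}{1-\alpha-\beta-\gamma}\right)>0.\tag{13}$$
The range of $\alpha$ shrinks as $\gamma$ grows, so $m$ is strictly increasing.

Let $\eta(t)=-t\log t-(1-t)\log(1-t)$. Then $F(\alpha,0)=\eta(\beta)-\eta(\alpha+\beta)$, and
$$m(0)=\eta(\beta)-\log2\le0<\eta(\beta)=m(1-\beta).$$
Thus $m$ has a unique zero $\gamma_*$. By (12), the Lemma and the bound $h\le n$, we get $h=(1-\gamma_*)n+o(n)$.

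**Identifying the threshold.** If $\beta=\frac12$, then $\gamma_*=0$. This solves (1), since $\alpha(0)=0$ and $F(0,0)=0$.

Let $\beta<\frac12$ and $0\le\gamma\le\gamma_*$. Then $F(0,\gamma)\ge0\ge m(\gamma)$. The first inequality is strict for $\gamma>0$, and the second for $\gamma=0$. So the minimum over $\alpha$ is not attained at $0$. The derivative
$$\frac{\partial F}{\partial\alpha}=\log\frac{(\alpha+\beta)(\alpha+\gamma)}{\alpha(1-\alpha-\beta-\gamma)}$$
is positive near the right endpoint and has the sign of $2\alpha^2-(1-2\beta-2\gamma)\alpha+\beta\gamma$. The minimum is therefore attained at the larger root of this quadratic, which is $\alpha(\gamma)$.

Hence $F(\alpha(\gamma),\gamma)=m(\gamma)$ on $[0,\gamma_*]$. This is negative before $\gamma_*$ and zero at $\gamma_*$, so $\gamma_0=\gamma_*$. ∎

## 5. Proof of Theorem C

The coefficient of $T^{k+1}$ in $(1-T)^hH$ is $(n-h)\binom nk-\binom n{k+1}$, and it is nonnegative. So $n-h\ge(n-k)/(k+1)$. This gives both upper bounds, as in [BKU].

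**(1)** Let $W$ be a space spanned by monomials. Say that $W$ has *depth $\ge a$* if it is a finite, possibly empty, direct sum of spaces $vK[Z]$, with $v$ a monomial and $Z$ a set of at least $a$ variables. Say that $W\subseteq\mathfrak m$ has *type $t$* if $W$ has depth $\ge\lceil t/2\rceil$ and $K\oplus W$ has depth $\ge\lfloor t/2\rfloor$.

We claim that $\mathfrak m$ is the direct sum of a space of type $n$ and a space of type $n+1$. This gives $\operatorname{Stdepth}_n\mathfrak m\ge\lceil n/2\rceil$.

For $n=0$, take both spaces to be zero. Given the claim for $n$, let $U$ be the summand of even type $2a$ and $V$ the summand of odd type $2b+1$. Adjoin a variable $Y$. The new maximal ideal is $U'\oplus V'$, where
$$\begin{aligned}U'&=U[Y],& K\oplus U'&=(K\oplus U)\oplus Y\,U[Y],\\ V'&=V\oplus Y(K\oplus V)[Y],\qquad& K\oplus V'&=(K\oplus V)[Y].\end{aligned}$$
Passing from $W$ to $W[Y]$ raises the depth bound by one. So $U'$ has type $2a+1$ and $V'$ has type $2b+2$, which proves the claim.

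**(2)** The numerator of the multigraded Hilbert series is $\sum_{|A|\ge k}(-1)^{|A|-k}T^A$, summed over subsets $A\subseteq\{1,\dots,n\}$. Each negative term has $|A|>n/2$.

We use Aigner's matching [A], as described in [KS]. For such an $A$, let $a$ be the first place where the walk $i\mapsto2|A\cap\{1,\dots,i\}|-i$, $0\le i\le n$, attains its maximum. This maximum is positive, so $a\in A$. The walk of $A\setminus\{a\}$ attains its maximum for the last time at $a-1$, so the map $A\mapsto A\setminus\{a\}$ is injective.

Pair each negative term with the positive term given by this map. The numerator becomes a sum of monomials and terms $T^{A\setminus\{a\}}(1-T_a)$. Hence $\operatorname{Hdepth}_nM(n,k)\ge n-1$. ∎

## 6. By-products

**Proposition.** *In (a) and (b), fix $k\ge2$ and put $p=k-1$, $\ell=\log n$, and*
$$E=\frac n2+\frac12\sqrt{pn\ell}+\frac14\sqrt{\frac{pn}\ell}\,\log\ell .$$

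(a) *For all large $n$ we have $h<E$.*

(b) *With $c_*=p/(p!)^{2/p}$, we have $h=E+\frac14\sqrt{pn/\ell}\,\big(\log c_*+o(1)\big)$.*

(c) *With $\alpha=\alpha(\gamma)$, the left side of (1) is strictly increasing in $\gamma$. In particular, (1) has exactly one nonnegative solution.*

In [BKU], the bound $h\le E$ is shown for $k\ge4$ and expected for $k=2,3$, and (c) is observed by computer.

*Proof.* (a) For $d=\lceil E\rceil$ we have $x=\frac12\sqrt{pn\ell}\,\big(1+\frac{\log\ell}{2\ell}\big)+O(1)$. Hence
$$\log(2^pz)=\log\frac{p^{p/2}}{p!}-\frac{p(\log\ell)^2}{8\ell}+O\Big(\frac{\log\ell}\ell\Big).$$
The first term is at most $0$, since $(p!)^2=\prod_{i=1}^p i(p+1-i)\ge p^p$. The second term dominates both the error here and the error in (6). So some admissible $r$ has $\rho_r<1$.

(b) Take $d=\lceil D_c\rceil$. By (9), $2^pz\to(c_*/c)^{p/2}$, so (6) gives $h<D_c$ for $c>c_*$. By (10), it remains to show $h\ge D_c$ for $c<c_*$. Choose $\theta\in(\frac14,1)$ with $\theta^p(c_*/c)^{p/2}>1$, and consider three ranges of admissible $r$.

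- If $r\le x/4$, then $\rho_r\ge3-o(1)$ by concavity of $g$, since $e^{g(x/4)}\sim4^{-p}z\,e^{x^2/n}\to\infty$.
- If $x/4\le r\le\theta x$, then (4) and (5) give $\rho_r\ge(1-o(1))\,4^{-p}z\,e^{2(1-\theta)^2x^2/n}\to\infty$.
- If $r\ge\theta x$, the mean of $n-1-i$ under the weights defining $\mu_r$ is
$$\binom{s+r-1}{r+1}\Big/\binom{s+r-1}r=\frac{s-1}{r+1}=o(n).$$
Since $0\le\binom{n-1}p-\binom ip\le(n-1-i)n^{p-1}$, we get $\mu_r\sim\binom{n-1}p$, and so $\lambda_r\to2^p$ uniformly. By (4) and (7), $\rho_r\ge(1-o(1))(2\theta)^pz>1$.

The Lemma now gives $h\ge d\ge D_c$.

(c) For $\gamma\ge0$, the number $\alpha(\gamma)$ is real and nonnegative exactly on the interval where $1-2\beta-2\gamma\ge\sqrt{8\beta\gamma}$. In the interior of this interval, $\alpha(\gamma)$ is differentiable, lies in $(0,1-\beta-\gamma)$, and is a zero of $\partial F/\partial\alpha$. Therefore
$$\frac{d}{d\gamma}F(\alpha(\gamma),\gamma)=\frac{\partial F}{\partial\gamma}>0$$
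by (13). ∎
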